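\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T_L}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[Exact growth for scale-invariant Euler flows]{An Exact Growth Exponent and Self-Similar Relaxation for $m$-fold Symmetric Scale-Invariant Euler Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study zero-homogeneous solutions of the two-dimensional Euler equation with $m$-fold symmetry, $m\geq3$. For $m=3$, Cao, Fan and Qin proved that the angular derivative of every nonconstant $W^{1,p}$ solution tends to infinity in $L^p$, $p>1$, without a rate. We find the exact rate on an open class of large data. If $g_0\in C^2$ has mean $\bar g$ and $g_0-\bar g$ has exactly two zeros per period, both simple, then $\|g_\theta(t)\|_{L^p}$ is asymptotic to a positive multiple of $|t|^{\kappa_m(1-1/p)}$ as $t\to\pm\infty$. The exponent depends only on $m$. It satisfies $1+2\cos(\pi/m)<\kappa_m<3$ and $2.28<\kappa_3<2.39$. Moreover, in a rotating frame, $t(g-\bar g)$ converges to a universal singular profile. No smallness or reflection symmetry is assumed. For every nonconstant $W^{1,p}$ datum we prove that $\|g_\theta(t)\|_{L^p}^{-p/(p-1)}$ is integrable in time, with a counterpart at the $L\log L$ endpoint.
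\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background and the equation}

The vorticity gradient of a smooth two-dimensional Euler flow grows at most double exponentially, and this rate is attained in the disk \cite{KS}. Superlinear and exponential growth on the torus were obtained in \cite{Den,Zla}; see \cite{DE} for a survey. These results rely on carefully designed data. Scale-invariant flows offer a setting in which one can ask for the growth rate of general large solutions.

Fix an integer $m\geq3$ and put
$$
 L=\frac{2\pi}m,\qquad \ell=\frac\pi m,\qquad \T=\mathbb R/L\mathbb Z.
$$
For a vorticity $\omega(t,r,\theta)=g(t,\theta)$ that is $L$-periodic in $\theta$, the Euler equation reduces to
\begin{equation}\label{eq}
 g_t+ug_\theta=0,\qquad u_{\theta\theta}+4u=2g,\qquad \theta\in\T .
\end{equation}
Here $u$ is the angular velocity, written $2G$ in \cite{EMS,CFQ}. Elgindi and Jeong \cite{EJ} derived \eqref{eq} and proved that each bounded datum $g_0$ generates a unique global solution. It satisfies $g(t,\chi(t,\alpha))=g_0(\alpha)$, where $\chi$ is the flow of $u$, lifted to $\mathbb R$ when convenient. The mean $\bar g$ of $g$ is conserved.

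For $m\geq4$, Elgindi, Murray and Said \cite{EMS} showed that $(\partial_\alpha\chi)^{-1/2}$ is convex in time. They deduced that regulated data relax to piecewise constant states and that continuous data relax to their mean. Suleiman \cite{Sul} showed that merely bounded data need not relax, and obtained two-sided $1/t$ decay in $L^1$ for a class of odd step functions.

The convexity argument uses the sign of a kernel, which is lost when $m=3$. Cao, Fan and Qin \cite{CFQ} treated this case with a monotone entropy and a monotone cross-ratio. Their Theorem~1.1 states that every nonconstant $W^{1,p}$ solution, $1<p\leq\infty$, satisfies $\|g_\theta(t)\|_{L^p}\to\infty$ as $t\to\pm\infty$. It also states that
$$
 \mathcal L(t):=\int_{\T}|g_\theta|\log(e+|g_\theta|)\dd\theta
$$
diverges for nonconstant $W^{1,1}$ data with $\mathcal L(0)<\infty$. The proof is by compactness and gives no rate.

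If the term $4u$ is dropped, \eqref{eq} becomes a generalized Proudman--Johnson equation. Sarria and Saxton \cite{SS1,SS2} solved that equation along characteristics and showed how its asymptotics depend on the local shape of the data. Their formula relies on a forcing term that is constant in space, which is not the case for \eqref{eq}. To our knowledge, the exact growth rate has not been determined for any smooth nonconstant solution of \eqref{eq}.

\subsection{Main results}

The function $\Gamma(\theta)/t$ solves \eqref{eq} away from its singularities when
\begin{equation}\label{profile}
 U\Gamma'=\Gamma\quad\text{on }(-\ell,\ell),\qquad U''+4U=2\Gamma\quad\text{on }\T .
\end{equation}

\begin{prop}\label{prop:profile}
There is exactly one odd function $\Gamma\in L^1(\T)$ that is $C^1$ with $\Gamma'<0$ on $(-\ell,\ell)$ and satisfies \eqref{profile}. The number $\kappa_m:=-U'(\ell)$ obeys
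$$
 1+2\cos\frac\pi m<\kappa_m<3,\qquad\qquad 2.28<\kappa_3<2.39 .
$$
\end{prop}

Our main result shows that this profile governs an open set of solutions.

\begin{thm}\label{thm:main}
Let $m\geq3$ and $g_0\in C^2(\T)$. Suppose that $g_0-\bar g$ has exactly two zeros in $\T$, both simple. Then for every $1<p\leq\infty$ the limits
\begin{equation}\label{law}
 \lim_{t\to\pm\infty}|t|^{-\kappa_m(1-1/p)}\,\|g_\theta(t)\|_{L^p}
\end{equation}
exist and are finite and positive, and
\begin{equation}\label{lawlog}
 \lim_{t\to\pm\infty}\frac{\mathcal L(t)}{\log|t|}=\kappa_m\|g_0'\|_{L^1}.
\end{equation}
Moreover, there are $c>0$ and $\theta_\pm\in\T$ such that
\begin{equation}\label{relax}
 \Bigl\|\,t\Bigl(g\bigl(t,\cdot+\theta_\pm+\tfrac12\bar gt\bigr)-\bar g\Bigr)-\Gamma\Bigr\|_{L^1}=O(|t|^{-c})
 \qquad(t\to\pm\infty).
\end{equation}
\end{thm}

The hypothesis is open in $C^2$ and holds for every Morse function with one maximum and one minimum per period. Since $|\nabla\omega|=|g_\theta|/r$, the law \eqref{law} also holds for the $L^p$ norm of $\nabla\omega$ on any annulus centered at the origin. By \eqref{relax}, $|t|\,\|g(t)-\bar g\|_{L^1}$ tends to a constant that does not depend on the data, not even on their amplitude.

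Theorem~\ref{thm:main} is a case of a result for data with any number of crossings. Call a label $\alpha\in\T$ \emph{active} if
$$
 \int_0^\infty|\chi(t,I)|\dd t=\infty\qquad\text{for every open arc }I\ni\alpha .
$$

\begin{thm}\label{thm:simple}
Let $g_0\in C^2(\T)$ and suppose that all zeros of $g_0-\bar g$ are simple.
\begin{enumerate}
\item[(i)] There is at least one active label, and every active label satisfies $g_0=\bar g$ and $g_0'<0$. For $1<p\leq\infty$ there is $c>0$ such that $\|g_\theta(t)\|_{L^p}\geq c|t|^{1-1/p}$ for all $t$.
\item[(ii)] If there is only one active label, then \eqref{law}--\eqref{relax} hold as $t\to+\infty$.
\end{enumerate}
\end{thm}

The last theorem gives a quantitative form of \cite[Theorem~1.1]{CFQ} under the same hypotheses. We write $f^*$ for the centered Hardy--Littlewood maximal function of $f$.

\begin{thm}\label{thm:all}
Let $g_0\in W^{1,1}(\T)$ be nonconstant with $\mathcal L(0)<\infty$, and put $B=\|g_0-\bar g\|_{L^\infty}$. Then, with an absolute constant $C$,
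\begin{equation}\label{L2}
 \int_{\mathbb R}\|g(t)-\bar g\|_{L^2}^2\dd t\leq C\|(g_0')^*\|_{L^1}<\infty .
\end{equation}
Moreover $\int_{\mathbb R}e^{-2\mathcal L(t)/B}\dd t<\infty$. If $g_0\in W^{1,p}$ with $1<p\leq\infty$ and $1/p+1/p'=1$, then
\begin{equation}\label{intp}
 \int_{\mathbb R}\|g_\theta(t)\|_{L^p}^{-p'}\dd t<\infty .
\end{equation}
\end{thm}

Thus, for any $A$, the times $|t|\geq1$ with $\|g_\theta(t)\|_{L^p}\leq A|t|^{1-1/p}$ form a set of finite logarithmic measure. Since $\|g_\theta\|_{L^p}$ and $\mathcal L$ change by a bounded factor on time intervals of length one, both tend to infinity, as in \cite{CFQ}. The lower bounds in Theorems~\ref{thm:simple}(i) and~\ref{thm:all} are mainly of interest for $m=3$. For $m\geq4$ the convexity in \cite{EMS} already gives $\partial_\alpha\chi=O(t^{-2})$ at each eventually contracting label.

The condition in Theorem~\ref{thm:simple}(ii) cannot be dropped. The datum $\sin6\theta$ is 3-fold symmetric with simple zeros, but its exponent is $\kappa_6>1+\sqrt3>\kappa_3$. We do not prove that a single active label is generic among data with more than two crossings. Nor do we determine the slowest growth possible for arbitrary data when $m=3$.

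\subsection{Key ideas of the proof}

The cross-ratio computation of \cite{CFQ} rests on the fact that $1$, $\cos2\theta$ and $\sin2\theta$ generate projective motions. We start from a two-point version of it, a quantity $W$ whose evolution involves only the vorticity between two particles. Because $L<\pi$, this quantity controls $\partial_\alpha\chi$ and its logarithmic derivative pointwise. It follows that the entropy of \cite{CFQ} stays bounded, which gives Theorem~\ref{thm:all}.

Near an active label, $W$ solves a Volterra equation driven by two scalar functions of time, and this equation has a maximum principle. We apply the maximum principle to the difference between the solution and its reflection, and then to the derivative of the solution along the scaling group. In each case the two scalar functions feed the error back into the equation, and we must show that the gain of this feedback is less than one. The gain is an average against a density that is monotone by the projective structure. In the scaling step it is at most
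$$
 \frac1\ell\int_0^\ell2\sin^2x\dd x=1-\frac{\sin L}L<\frac35 .
$$
The reflection step requires a nonlinear version of this bound, valid for arbitrarily large asymmetry.

The paper is organized as follows. Section~\ref{sec:2} contains the two-point identities and the proofs of Theorems~\ref{thm:all} and~\ref{thm:simple}(i). Section~\ref{sec:3} treats the reflection step. Section~\ref{sec:4} treats the scaling step and completes the remaining proofs.

\section{Projective identities and growth for general data}\label{sec:2}

In this section we prove Theorem~\ref{thm:all} and Theorem~\ref{thm:simple}(i). If $g$ solves \eqref{eq}, then so do $g(t,\theta+\bar gt/2)-\bar g$ and $kg(kt,\theta)$ for real $k$. The choice $k=-1$ reverses time. We therefore assume from now on that $\bar g=0$ and $t\geq0$.

\subsection{Two-point identities}

The Green function of $\partial_\theta^2+4$ on $\T$ gives
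\begin{equation}\label{green}
\begin{aligned}
 u(\theta)&=\frac1{2\sin L}\int_0^L\cos(2x-L)g(\theta+x)\dd x,\\
 u_\theta(\theta)&=\frac1{\sin L}\int_0^L\sin(2x-L)g(\theta+x)\dd x .
\end{aligned}
\end{equation}
In particular $\|u\|_{C^1}\leq C\|g\|_{L^1}$. Let $g_0\in W^{1,1}$. Then $u$ and $\chi$ are $C^2$ in space, and we set
$$
 J=\partial_\alpha\chi,\qquad \nu=-\tfrac12\partial_\alpha\log J,\qquad M(t,\alpha)=\int_0^tJ(\tau,\alpha)\dd\tau .
$$
With $u$, $g$ and their derivatives evaluated at $\chi(t,\alpha)$, we have
\begin{equation}\label{basic}
 \partial_tJ=u_\theta J,\qquad \partial_t\nu=-\tfrac12u_{\theta\theta}J=(2u-g_0)J,\qquad g_\theta=g_0'/J .
\end{equation}
For labels with $0<|\beta-\alpha|<L$, put $x=|\chi(t,\beta)-\chi(t,\alpha)|\in(0,L)$ and define
$$
 W(\alpha,\beta)=J(\alpha)\cot x-\operatorname{sgn}(\beta-\alpha)\,\nu(\alpha),\qquad
 D(\alpha,\beta)=\frac{\sin x}{\sqrt{J(\alpha)J(\beta)}} .
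$$
The time variable is suppressed. At $t=0$ these equal $\cot|\beta-\alpha|$ and $\sin|\beta-\alpha|$.

\begin{lem}\label{lem:id}
Let $I$ be the interval with endpoints $\alpha$ and $\beta$, and write $\tilde x=|\chi(t,\eta)-\chi(t,\alpha)|$ for $\eta\in I$. Then
\begin{align}
 \partial_tW(\alpha,\beta)&=-J(\alpha)\int_I\frac{\sin^2(x-\tilde x)}{\sin^2x}\,g_0'(\eta)\dd\eta,\label{Wt}\\
 \partial_t\log D(\alpha,\beta)&=-\int_I\frac{\sin(x-\tilde x)\sin\tilde x}{\sin x}\,g_0'(\eta)\dd\eta,\label{Dt}\\
 |\partial_tW(\alpha,\beta)|&\leq6J(\alpha)\max_I|g_0-g_0(\alpha)| .\label{Wbound}
\end{align}
\end{lem}

\begin{proof}
Variation of constants in $u_{\theta\theta}+4u=2g$ gives
\begin{equation}\label{taylor}
\begin{aligned}
 u(\theta+x)-u(\theta)={}&u_\theta(\theta)\sin x\cos x+\tfrac12u_{\theta\theta}(\theta)\sin^2x\\
 &+\int_0^x\sin(2x-2z)\bigl(g(\theta+z)-g(\theta)\bigr)\dd z .
\end{aligned}
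\end{equation}
Take $\beta>\alpha$ and $\theta=\chi(t,\alpha)$, so that the left side is $\partial_tx$. In $\partial_tW$, the first two terms on the right cancel the contributions of $\partial_tJ$ and $\partial_t\nu$. Hence
$$
 \partial_tW=-\frac{J(\alpha)}{\sin^2x}\int_0^x\sin(2x-2z)\bigl(g(\theta+z)-g(\theta)\bigr)\dd z .
$$
This gives \eqref{Wbound}, because $x^2\leq6\sin^2x$ on $[0,2\pi/3]$. An integration by parts gives \eqref{Wt}. Since $\partial_\beta W=-D^{-2}$, differentiating \eqref{Wt} in $\beta$ gives \eqref{Dt}. For $\beta<\alpha$, use \eqref{taylor} with $-x$ in place of $x$.
\end{proof}

\begin{lem}\label{lem:point}
Let $0<\delta\leq\ell$ and $o(\alpha,\delta)=\max_{|\eta-\alpha|\leq\delta}|g_0(\eta)-g_0(\alpha)|$. Then
\begin{equation}\label{point}
 J(t,\alpha)+|\nu(t,\alpha)|\leq4\max_\pm W(\alpha,\alpha\pm\delta)\leq\frac4\delta+24\,o(\alpha,\delta)M(t,\alpha).
\end{equation}
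If $g_0$ is Lipschitz, then $J\leq C(1+t)$.
\end{lem}

\begin{proof}
Let $x_\pm$ and $W_\pm$ correspond to $\beta=\alpha\pm\delta$, and let $w=\max W_\pm$. Since $x_++x_-\leq L$,
$$
 W_++W_-=J\,\frac{\sin(x_++x_-)}{\sin x_+\sin x_-}\geq2J\cot\frac{x_++x_-}2\geq\frac{2J}{\sqrt3}.
$$
So $J\leq\sqrt3\,w$. Also $\pm\nu=J\cot x_\pm-W_\pm\geq-J/\sqrt3-w\geq-2w$. This proves the first inequality, and the second follows from \eqref{Wbound}. For Lipschitz data, take $\delta=\ell(1+M)^{-1/2}$ to get $\partial_tM=J\leq C(1+M)^{1/2}$, and integrate.
\end{proof}

\subsection{Growth for all data}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The frequencies of $g$ have modulus at least $3$, so $\int ug\dd\theta\leq0$. By \eqref{basic},
$$
 \frac{\mathrm d}{\mathrm dt}\int_{\T}g_0\nu\dd\alpha=\int_{\T}(2u-g)g\dd\theta\leq-\|g\|_{L^2}^2 .
$$
This is the entropy monotonicity of \cite{CFQ}, since $-2\int g_0\nu\dd\alpha$ is the increment of $\int g_\theta\log|g_\theta|\dd\theta$. Thus
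\begin{equation}\label{entropy}
 \int_0^t\|g\|_{L^2}^2\dd\tau=\int_{\T}g_0^2M\dd\alpha\leq\int_{\T}|g_0\nu|\dd\alpha .
\end{equation}
Suppose $g_0(\alpha)\neq0$. As $g_0$ vanishes somewhere, there is $\delta\in(0,\ell]$ with $o(\alpha,\delta)=|g_0(\alpha)|/48$. Since $o(\alpha,\delta)\leq2\delta(g_0')^*(\alpha)$, the bound \eqref{point} yields
$$
 |g_0\nu|\leq384\,(g_0')^*+\tfrac12g_0^2M .
$$
We insert this into \eqref{entropy} and absorb the last term. This proves \eqref{L2}, because the maximal operator maps $L\log L(\T)$ into $L^1(\T)$ \cite[Chapter~I]{Stein}.

At each time there is an arc, of length $r(t)$ say, on which $|g|\geq B/2$ and across which $g$ changes by $B/2$. By \eqref{L2}, $r$ is integrable. H\"older's and Jensen's inequalities on this arc give
$$
 \frac B2\leq r^{1/p'}\|g_\theta\|_{L^p},\qquad \mathcal L\geq\frac B2\log\frac B{2r},
$$
and the other two assertions follow.
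\end{proof}

\subsection{Active labels}

\begin{lem}\label{lem:active}
Let $g_0\in C^1(\T)$ be nonconstant. There is an active label, and every active label satisfies $g_0=0$ and $g_0'\leq0$. If a nondegenerate closed arc $I$ contains no active label, then $|\chi(t,I)|$ is integrable on $(0,\infty)$, and $J(t,\alpha)\asymp|\chi(t,I)|$ uniformly for $t\geq0$ and $\alpha\in I$.
\end{lem}

\begin{proof}
Integrability follows by a finite covering. It cannot hold for the whole circle, so an active label exists. For $\alpha,\beta\in I$,
$$
 \bigl|\partial_t\log\bigl(J(\alpha)/J(\beta)\bigr)\bigr|\leq\|u_{\theta\theta}\|_{L^\infty}|\chi(t,I)|\leq C|\chi(t,I)|,
$$
which gives the comparison.

The function $\|g(t)\|_{L^2}^2$ is Lipschitz and integrable, so it tends to zero. Hence $u\to0$ uniformly. Let $g_0(\alpha_0)\neq0$. For $\alpha$ near $\alpha_0$, the identity $\nu=-g_0M+2\int_0^tuJ\dd\tau$ then gives $|\nu|\geq\frac34|g_0|M-C$. With a small fixed $\delta$, \eqref{point} gives $|\nu|\leq C+\frac12|g_0|M$. So $M$ is bounded near $\alpha_0$, uniformly in time, and $\alpha_0$ is not active.

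Now let $g_0'>0$ on $[\alpha_0-2\delta,\alpha_0+2\delta]$. For $|\alpha-\alpha_0|\leq\delta$, the functions $W(\alpha,\alpha\pm\delta)$ decrease in time by \eqref{Wt}. Hence $|\nu|\leq4/\delta$ there, and the values of $J(t,\cdot)$ on this arc are uniformly comparable. The arc contains a label where $g_0\neq0$, so $M$ is bounded on all of it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}(i)]
Only the lower bound remains, and it suffices to treat large $t$. Around each zero with $g_0'<0$, choose an arc $[\alpha_i,\beta_i]$ on which $g_0'<0$, and a smaller open arc $I_i$ around that zero with closure in $(\alpha_i,\beta_i)$. By \eqref{Dt}, $D$ increases in time for any two labels of $[\alpha_i,\beta_i]$, and
$$
 \partial_tD(\alpha_i,\beta_i)=\int_{\alpha_i}^{\beta_i}D(\alpha_i,\eta)D(\eta,\beta_i)J(\eta)|g_0'(\eta)|\dd\eta\geq c|\chi(t,I_i)| .
$$
By Lemma~\ref{lem:active}, $\sum_i\int_0^t|\chi(\tau,I_i)|\dd\tau\geq Lt-C$. So at each large time, $D(\alpha_i,\beta_i)\geq ct$ for some $i$, and then $J\leq C/t$ at $\alpha_i$ or at $\beta_i$. By Lemma~\ref{lem:active} the same bound holds on a fixed arc around that label, on which $|g_0'|\geq c$. We conclude from $g_\theta\circ\chi=g_0'/J$.
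\end{proof}

\section{Asymptotic symmetry about an active label}\label{sec:3}

In this section and the next, $g_0$ satisfies the hypotheses of Theorem~\ref{thm:simple}(ii). After a rotation and a scaling, the active label is $0$ and $g_0'(0)=-1$. Constants may depend on $g_0$ and $m$, and a small exponent $c>0$ may decrease from line to line. Here we show that the solution becomes odd about the active particle at a polynomial rate.

\subsection{Level coordinates}

Let $\alpha(\xi)$, $|\xi|\leq\xi_0$, be the local $C^2$ inverse of $-g_0$ at $0$. Put
$$
 \vartheta=\chi(t,0),\quad \lambda=J(t,0),\quad \nu_0=\nu(t,0),\quad a=u_\theta(t,\vartheta),\quad b=2u(t,\vartheta).
$$
Then $\dot\lambda=a\lambda$ and $\dot\nu_0=b\lambda$. For $0\leq\xi\leq\xi_0$ define
$$
 x_\pm(t,\xi)=|\chi(t,\alpha(\pm\xi))-\vartheta|,\qquad \ell_\pm(t)=x_\pm(t,\xi_0),\qquad y_\pm=\ell_\pm-x_\pm .
$$
Thus $g(t,\vartheta\pm x_\pm)=\mp\xi$. The remaining labels occupy an arc of length $\gamma=L-\ell_+-\ell_-$. By Lemma~\ref{lem:active}, $\gamma\in L^1(0,\infty)$. Since $|\dot\gamma|\leq C\gamma$, we also have $\gamma\to0$.

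A tilde will denote evaluation at the integration variable $\tilde\xi$. By \eqref{Wt}, the functions $W_\pm=\lambda\cot x_\pm\mp\nu_0$ satisfy
\begin{equation}\label{volt}
 \partial_tW_\pm=\lambda\int_0^\xi\frac{\sin^2(x_\pm-\tilde x_\pm)}{\sin^2x_\pm}\dd\tilde\xi .
\end{equation}

\begin{lem}\label{lem:rho}
If $\xi_0$ is small, then for every $t\geq0$ the functions $\rho_\pm=\sin^2y_\pm/\partial_\xi x_\pm$ are nonincreasing in $\xi$, and
\begin{equation}\label{cross}
 \partial_\xi x_\mp\leq\frac1{\rho_\pm(0)}=\frac\lambda{\sin^2\ell_\pm}.
\end{equation}
\end{lem}

\begin{proof}
Let $\beta=\alpha(\xi_0)$ and $\alpha(-\xi_0)\leq\alpha<\beta$. We have $\partial_\alpha\log D(\alpha,\beta)=-W(\alpha,\beta)$, and $W(\alpha,\beta)\geq\cot(\beta-\alpha)$ by \eqref{Wt}. For small $\xi_0$ this lower bound exceeds $|g_0''/g_0'|$. Hence
$$
 |g_0'(\alpha)|J(\beta)D(\alpha,\beta)^2=\frac{|g_0'(\alpha)|\sin^2(\chi(t,\beta)-\chi(t,\alpha))}{J(\alpha)}
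$$
decreases in $\alpha$. It equals $\rho_+(\xi)$ at $\alpha(\xi)$, and $\sin^2(\ell_++x_-)/\partial_\xi x_-$ at $\alpha(-\xi)$. This proves the assertions with the upper signs. The others are symmetric.
\end{proof}

We fix such a $\xi_0$ and measure the asymmetry by
$$
 E(t)=\tfrac12\sup_{0<\xi\leq\xi_0}|\cot x_--\cot x_+| .
$$

\subsection{Comparison with the reflected solution}

We will twice use the following standard fact. If $R$ is a $C^1$ function of time with values in $C[0,\xi_0]$, then $\max|R|$ is locally Lipschitz. At almost every time its derivative equals $\operatorname{sgn}(R)\,\partial_tR$ at any point of maximum.

\begin{lem}\label{lem:max}
The function $E$ is finite and locally Lipschitz, and $\dot E\leq|b|-aE$ almost everywhere.
\end{lem}

\begin{proof}
Let $R=\frac\lambda2(\cot x_--\cot x_+)=\frac12(W_--W_+)-\nu_0$. Since $\alpha(\cdot)$ is $C^2$, the function $R(0,\cdot)$ extends continuously to $\xi=0$. Write $z_\pm=\cot x_\pm$. By \eqref{volt},
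$$
 \partial_tR=-\lambda b+\frac\lambda2\int_0^\xi\left(\frac{(\tilde z_--z_-)^2}{1+\tilde z_-^2}-\frac{(\tilde z_+-z_+)^2}{1+\tilde z_+^2}\right)\dd\tilde\xi ,
$$
and the integrand is bounded. It suffices to show that the integral is nonpositive at a point $\xi>0$ where $R=\lambda E$. The case $R=-\lambda E$ is symmetric.

At such a point, $z_-=z_++2E$ and $z_-\leq\tilde z_-\leq\tilde z_++2E$. Since $x_++x_-<\pi$, we have $z_++z_->0$. Hence $z_->0$ and $\tilde z_++E\geq z_++E>0$. The function $v\mapsto(v-z_-)^2/(1+v^2)$ increases on $[z_-,\infty)$. Therefore
$$
 \frac{(\tilde z_--z_-)^2}{1+\tilde z_-^2}\leq\frac{(\tilde z_+-z_+)^2}{1+(\tilde z_++2E)^2}\leq\frac{(\tilde z_+-z_+)^2}{1+\tilde z_+^2}.
$$
So $\frac{\mathrm d}{\mathrm dt}(\lambda E)\leq\lambda|b|$, which is the claim.
\end{proof}

The next lemma bounds the feedback. It requires no smallness of $E$.

\begin{lem}\label{lem:gain}
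For all large $t$,
\begin{equation}\label{gain}
 aE-|b|\geq\frac{cE}t-C(1+E)\gamma .
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: a formula for $aE-|b|$.} Put
$$
\begin{gathered}
 \Lambda=\ell_++\ell_-,\qquad d_0=\ell_+-\ell_-,\qquad \sigma=x_++x_-,\qquad d=x_+-x_-,\\
 y=y_++y_-=\Lambda-\sigma,\qquad \Delta=y_+-y_-=d_0-d .
\end{gathered}
$$
Note that $|\Delta|\leq y\leq2\pi/3$. Let $f(x)=E\cos x\pm\sin x$, with the sign chosen so that $\pm b=|b|$. By \eqref{green} and $\bar g=0$,
$$
 (aE-|b|)\sin L=-\int_0^L\bigl(f'(2x-L)-f'(d_0)\bigr)g(t,\vartheta+x)\dd x .
$$
Remove the arc of length $\gamma$, close the gap, and replace $L$ by $\Lambda$. This changes the integral by $O((1+E)\gamma)$ and turns $g(t,\vartheta+\cdot)$ into the function
$$
 \int_0^{\xi_0}\bigl(\mathbf 1_{(\ell_+,\Lambda-x_-)}-\mathbf 1_{(x_+,\ell_+)}\bigr)\dd\xi\qquad\text{on }(0,\Lambda).
$$
We integrate in $x$ and use $f(d-y)+f(d+y)=2f(d)\cos y$ to obtain
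$$
 (aE-|b|)\sin L=\int_0^{\xi_0}\bigl(f(d_0)-f(d)\cos y-\Delta f'(d_0)\bigr)\dd\xi+O((1+E)\gamma).
$$
Since $f(d)=f(d_0)\cos\Delta-f'(d_0)\sin\Delta$, the integrand equals
$$
 (1-\cos y+A_1)f(d)+A_2f(d_0),\qquad A_1=\frac\Delta{\sin\Delta}-1\geq0,\quad A_2=1-\Delta\cot\Delta\geq0 .
$$
The definition of $E$ gives $|\sin d|\leq2E\sin x_+\sin x_-=E(\cos d-\cos\sigma)$. Hence $f(d)\geq E\cos\sigma$ and $f(d_0)\geq E\cos\Lambda$. It now suffices to prove
\begin{equation}\label{Psi}
 \int_0^{\xi_0}\Psi\dd\xi\geq\frac ct,\qquad \Psi=(1-\cos y+A_1)\cos\sigma+A_2\cos\Lambda .
\end{equation}
By Lemma~\ref{lem:point}, $\sigma\leq C(1+t)\xi$, so $\sigma\leq L/4$ for $\xi\leq c/t$. If $m\geq4$, then $\Psi\geq(1-\cos y)\cos\sigma\geq0$, and \eqref{Psi} follows.

\emph{Step 2: the case $m=3$.} We use three elementary inequalities:
$$
 A_2\leq2A_1,\qquad A_1\leq1-\cos\Delta\ \ (|\Delta|\leq\tfrac{2\pi}3),\qquad A_1\leq\tfrac12(1-\cos\Delta)\ \ (|\Delta|\leq\tfrac\pi3).
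$$
The first holds because $\Delta-3\sin\Delta/(2+\cos\Delta)$ is increasing. For the others, note that $k\sin\Delta(1-\cos\Delta)-\Delta+\sin\Delta$ has derivative $(1-\cos\Delta)(k+2k\cos\Delta-1)$. For $k=\frac12$ this derivative is nonnegative on $[0,\pi/3]$. For $k=1$ the function first increases and then decreases on $[0,2\pi/3]$, and its final value is $5\sqrt3/4-2\pi/3>0$.

Since $\cos\Lambda\geq-\frac12$, the first inequality gives
\begin{equation}\label{Psi2}
 \Psi\geq(1-\cos y)\cos\sigma-(1-\cos\sigma)A_1 .
\end{equation}
Define $\xi_1$ by $\sigma(t,\xi_1)=\pi/3$, and let $\rho=\max_\pm\rho_\pm(\xi_1)$. Lemma~\ref{lem:rho} gives
\begin{equation}\label{sigmaxi}
 \partial_\xi\sigma\leq\frac2\rho\quad(\xi\leq\xi_1),\qquad
 \partial_\xi\sigma\geq\frac{\sin^2y_++\sin^2y_-}\rho=\frac{1-\cos y\cos\Delta}\rho\quad(\xi\geq\xi_1).
\end{equation}
For the first bound we used monotonicity on the side where the maximum is attained, and \eqref{cross} on the other side.

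For $\xi\leq\xi_1$ we insert $A_1\leq1-\cos y$ into \eqref{Psi2} and get $\Psi\geq(1-\cos y)(2\cos\sigma-1)\geq0$. Thus, for large $t$,
$$
 \int_0^{\xi_1}\Psi\dd\xi\geq\frac\rho2\int_0^{\pi/3}\bigl(1-\cos(\Lambda-\sigma)\bigr)(2\cos\sigma-1)\dd\sigma\geq0.38\,\rho .
$$
Indeed, as $\Lambda\to2\pi/3$, the coefficient of $\rho$ tends to $3\sqrt3/8-\pi/12=0.3877\ldots$.

For $\xi\geq\xi_1$ we have $y\leq\pi/3$. With $v=1-\cos\Delta\in[0,1-\cos y]$, we obtain
$$
 \Psi\geq(1-\cos y)\cos\sigma-\tfrac12(1-\cos\sigma)v\geq-\bigl(\tfrac13-\cos\sigma\bigr)_+\,(1-\cos y+v\cos y).
$$
The second inequality is affine in $v$. It is clear at $v=0$, and at $v=1-\cos y$ it follows from $1+\cos y\geq\frac32$. Its last factor equals $1-\cos y\cos\Delta$, so \eqref{sigmaxi} gives
$$
 \int_{\xi_1}^{\xi_0}\Psi\dd\xi\geq-\rho\int_{\pi/3}^{2\pi/3}\bigl(\tfrac13-\cos\sigma\bigr)_+\dd\sigma\geq-0.37\,\rho .
$$
The last integral equals $\frac13(\frac{2\pi}3-\arccos\frac13)+\frac{2\sqrt2}3-\frac{\sqrt3}2=0.3645\ldots$. Consequently $\int_0^{\xi_0}\Psi\geq\frac1{38}\int_0^{\xi_1}\Psi$. Since $\Psi\geq c$ where $\sigma\leq\pi/6$, this proves \eqref{Psi}.
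\end{proof}

\subsection{Decay estimates}

Put $S_\pm(t)=W_\pm(t,\xi_0)$ and $S=S_++S_-$. Then
\begin{equation}\label{S}
 S=\lambda(\cot\ell_++\cot\ell_-),\qquad
 \dot S_\pm=\frac\lambda{\sin^2\ell_\pm}\int_0^{\xi_0}\sin^2y_\pm\dd\xi
 =\frac\lambda{\sin^2\ell_\pm}\int_0^{\ell_\pm}\rho_\pm\dd x_\pm .
\end{equation}

\begin{lem}\label{lem:decay}
For large $t$, uniformly in $0<\xi\leq\xi_0$,
\begin{gather}
 \lambda\asymp S\asymp t,\qquad x_\pm\asymp\min\{1,t\xi\},\qquad y_\pm\leq C(t\xi)^{-1-c},\label{d1}\\
 \|g\|_{L^1}+\|u\|_{C^1}\leq\frac Ct,\qquad
 E+|\ell_\pm-\ell|+t\gamma+t|b|+\frac{|\nu_0|}t\leq Ct^{-c}.\label{d2}
\end{gather}
\end{lem}

\begin{proof}
Lemmas~\ref{lem:max} and~\ref{lem:gain} give
\begin{equation}\label{Edot}
 \dot E\leq-cE/t+C(1+E)\gamma .
\end{equation}
As $\gamma$ is integrable, $E$ is bounded and tends to zero. Since $|\sin(\ell_+-\ell_-)|\leq2E$, we have $|\ell_\pm-\ell|\leq C(E+\gamma)\to0$. In particular $S\asymp\lambda$.

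Lemma~\ref{lem:rho} now gives $c\lambda\sin^2y_\pm\leq\partial_\xi x_\pm\leq C\lambda$. Hence $x_\pm\asymp\min\{1,\lambda\xi\}$, and $y_\pm\geq\ell_\pm/2$ on an interval of length $c/\lambda$. By \eqref{S}, $\dot S\geq c$. Together with Lemma~\ref{lem:point}, this proves $\lambda\asymp S\asymp t$.

Let $D_\pm=D(0,\alpha(\pm\xi))$. By \eqref{Dt},
$$
 \partial_t\log D_\pm=\int_0^\xi\frac{\sin(x_\pm-\tilde x_\pm)\sin\tilde x_\pm}{\sin x_\pm}\dd\tilde\xi\geq0 .
$$
Suppose $t$ is large and $t\xi\geq1$. For a small fixed $c_1$, the integrand is at least $c$ when $c_1\leq t\tilde\xi\leq2c_1$, so the integral is at least $c/t$. Since $D_\pm\geq c\xi$ initially, we get $D_\pm\geq c\xi(t\xi)^c$. Therefore
$$
 J(t,\alpha(\pm\xi))\leq\lambda^{-1}D_\pm^{-2}\leq Ct(t\xi)^{-2-c}\qquad(t\xi\geq1).
$$
Integration in $\xi$ gives the bound on $y_\pm$, which is trivial for $t\xi\leq1$. Taking $\xi=\xi_0$ and using Lemma~\ref{lem:active} gives $\gamma\leq Ct^{-1-c}$. Next,
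$$
 \|g\|_{L^1}\leq\int_0^{\xi_0}(y_++y_-)\dd\xi+C\gamma\leq C/t .
$$
Finally, \eqref{Edot} yields $E\leq Ct^{-c}$, then \eqref{gain} yields $|b|\leq Ct^{-1-c}$, and $\dot\nu_0=b\lambda$ yields the bound on $\nu_0$.
\end{proof}

\section{The self-similar limit}\label{sec:4}

In this section we prove Proposition~\ref{prop:profile}, Theorem~\ref{thm:simple}(ii) and Theorem~\ref{thm:main}.

\subsection{The derivative along the scaling group}

\begin{lem}\label{lem:scale}
There is $\mu>0$ such that $\lambda=\mu t(1+O(t^{-c}))$ and $ta=1+O(t^{-c})$. Moreover, for large $t$ and $0<\xi\leq\xi_0$,
\begin{equation}\label{defect}
 |t\partial_tx_\pm-\xi\partial_\xi x_\pm|\leq Ct^{-c}x_\pm .
\end{equation}
\end{lem}

\begin{proof}
We use $s=\int_0^t\lambda\dd\tau\asymp t^2$ as the time variable, so that $\partial_s\lambda=a$ and $\partial_s\nu_0=b$. We consider only times so large that $\ell_\pm<\pi/2$. Dropping the subscript $\pm$, we write \eqref{volt} as
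$$
 \partial_sW=\int_0^\xi F\dd\tilde\xi,\qquad
 F=\frac{(\tilde W-W)^2}{\lambda^2+(\tilde W\pm\nu_0)^2}=\frac{\sin^2(x-\tilde x)}{\sin^2x}.
$$
Let $Z=2s\partial_s-\xi\partial_\xi$, and set
$$
 \eta=(Z-1)W,\qquad \hat\lambda=(Z-1)\lambda=2sa-\lambda,\qquad \hat\nu=(Z-1)\nu_0=2sb-\nu_0 .
$$
By \eqref{d2}, $|\hat\nu|/\lambda\leq Ct^{-c}$. Since $x$ is $C^2$ in $\xi$, the function $\xi W$ is $C^1$ on $[0,\xi_0]$, and so $\eta$ is continuous there.

The function $F$ is homogeneous of degree zero in $(W,\tilde W,\lambda,\nu_0)$. We apply $Z+1$ to the equation, after substituting $\tilde\xi=r\xi$, and use Euler's identity. This gives
$$
 \partial_s\eta=\int_0^\xi\bigl(F_W\eta+F_{\tilde W}\tilde\eta+F_\lambda\hat\lambda+F_{\nu_0}\hat\nu\bigr)\dd\tilde\xi .
$$
The coefficients are bounded on compact time intervals, and
\begin{gather*}
 F_{\tilde W}=\frac2{\lambda^2}(\tilde W-W)(1+\cot x\cot\tilde x)\sin^4\tilde x\geq0,\qquad
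 F_W+F_{\tilde W}=-\frac F\lambda\sin2\tilde x\leq0,\\
 F_\lambda=-\frac{2F}\lambda\sin^2\tilde x,\qquad |F_{\nu_0}|\leq\frac F\lambda .
\end{gather*}
Thus the first two terms have a favorable sign at a maximum of $|\eta|$. Also $F$ increases with $\xi$, so $F\leq\sin^2\tilde y_\pm/\sin^2\ell_\pm$. Hence $N_\pm=\max_\xi|\eta_\pm|$ satisfies
$$
 \partial_sN_\pm\leq\frac1{\sin^2\ell_\pm}\int_0^{\ell_\pm}\left(\frac{|\hat\lambda|}\lambda\,2\sin^2x+Ct^{-c}\right)\rho_\pm\dd x .
$$
On $[0,\ell_\pm]$, $\rho_\pm$ is nonincreasing and $\sin^2x$ is increasing. By Chebyshev's integral inequality, the mean of $2\sin^2x$ with weight $\rho_\pm$ is at most $1-\sin(2\ell_\pm)/(2\ell_\pm)$. This is less than $3/5$ for large $t$. By \eqref{S}, the sum $N=N_++N_-$ therefore obeys
\begin{equation}\label{N}
 \partial_sN\leq\left(\frac35\,\frac{|\hat\lambda|}\lambda+Ct^{-c}\right)\partial_sS .
\end{equation}

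We next recover $\hat\lambda$ from the values of $\eta_\pm$ at $\xi_0$. Put $q=\cot\ell_++\cot\ell_-=S/\lambda$. Since $|\partial_\xi W_\pm|\leq CD_\pm^{-2}\leq C$ at $\xi_0$,
$$
 \eta_+(\xi_0)+\eta_-(\xi_0)=q\hat\lambda+2s\dot q+O(1).
$$
By \eqref{d2} we have $\dot\ell_\pm=O(1/t)$, $\ell_\pm=\ell+O(t^{-c})$ and $\dot\ell_++\dot\ell_-=-\dot\gamma=O(t^{-1-c})$. Hence $\dot q=O(t^{-1-c})$, and
\begin{equation}\label{hatl}
 |\hat\lambda|/\lambda\leq N/S+Ct^{-c}.
\end{equation}
As $S$ is increasing and $S\asymp t$, \eqref{N} and \eqref{hatl} give $\mathrm dN/\mathrm dS\leq\frac35N/S+CS^{-c}$. Taking $c<2/5$, we obtain $N\leq CS^{1-c}$, and then $|\hat\lambda|/\lambda\leq Ct^{-c}$.

Now $s\partial_s\log(\lambda^2/s)=\hat\lambda/\lambda$, so $\lambda^2/s=2\mu(1+O(t^{-c}))$ for some $\mu>0$. Since $\dot s=\lambda$, this yields $s=\frac12\mu t^2(1+O(t^{-c}))$ and the stated expansions of $\lambda$ and $a=(\lambda+\hat\lambda)/(2s)$. Applying $Z-1$ to $\lambda\cot x=W\pm\nu_0$ gives
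$$
 \lambda Zx=\hat\lambda\sin x\cos x-(\eta\pm\hat\nu)\sin^2x .
$$
So $|Zx|\leq Ct^{-c}x$. Finally, $2s\partial_s=(1+O(t^{-c}))\,t\partial_t$ and $|t\partial_tx|\leq Cx$, which proves \eqref{defect}.
\end{proof}

\subsection{The limiting profile}

\begin{lem}\label{lem:limit}
There are a profile $\Gamma$ as in Proposition~\ref{prop:profile} and an angle $\theta_+$ such that
\begin{equation}\label{conv}
 |\vartheta(t)-\theta_+|+\|tg(t,\theta_++\cdot)-\Gamma\|_{L^1}+\|tu(t,\theta_++\cdot)-U\|_{C^1}\leq Ct^{-c}.
\end{equation}
Moreover, $U'$ is H\"older continuous, and $\sin^2(\ell-x)|\Gamma'(x)|$ is nonincreasing on $(0,\ell)$.
\end{lem}

\begin{proof}
Since $\dot\vartheta=b/2=O(t^{-1-c})$, the angle $\vartheta$ converges at the stated rate. By \eqref{defect}, the time derivative of $\log x_\pm(t,\zeta/t)$ is $O(t^{-1-c})$. Hence
\begin{equation}\label{X}
 x_\pm(t,\zeta/t)=X(\zeta)\bigl(1+O(t^{-c})\bigr)\qquad\text{uniformly for }0<\zeta\leq t\xi_0 .
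\end{equation}
The limit is the same for both signs because $E\to0$. It is nondecreasing, and $0\leq\ell-X(\zeta)\leq C\zeta^{-1-c}$ by \eqref{d1}. Letting $\zeta\to0$ in \eqref{X} and then $t\to\infty$, we see that $X(\zeta)/\zeta\to\mu$.

Let $\Gamma$ be the odd function equal to $-\int_0^\infty\mathbf 1_{(X(\zeta),\ell)}\dd\zeta$ on $(0,\ell)$. Then $|\Gamma(x)|\leq C(\ell-|x|)^{-1/(1+c)}$. So $\Gamma\in L^r$ for some $r>1$, and the solution of $U''+4U=2\Gamma$ has a H\"older continuous derivative.

On $(0,\ell_+)$ we have
$$
 tg(t,\vartheta+\cdot)=-\int_0^{t\xi_0}\mathbf 1_{(x_+(t,\zeta/t),\ell_+)}\dd\zeta ,
$$
and there is a similar formula on $(-\ell_-,0)$. We compare $tg(t,\theta_++\cdot)$ with $\Gamma$ level by level. For $\zeta\leq K$ the endpoints of the corresponding intervals differ by $O(t^{-c})$. The levels $\zeta>K$ contribute $O(K^{-c})$ to each $L^1$ norm, and the remaining arc contributes $O(t\gamma)$. Choosing $K=t^{c/2}$ and using \eqref{green}, we obtain \eqref{conv}.

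By \eqref{defect} and \eqref{conv}, locally uniformly in $\zeta>0$,
$$
 \zeta\partial_\zeta\bigl[x_+(t,\zeta/t)\bigr]=tu(t,\vartheta+x_+)-tu(t,\vartheta)+o(1)\longrightarrow U(X(\zeta)).
$$
Thus $\zeta X'=U(X)$. As $U$ is odd and periodic, $U(0)=U(\ell)=0$. Since $\ell<\pi/2$ and $\Gamma\leq0$ is nontrivial on $(0,\ell)$, the maximum principle gives $U>0$ there. Also $U'(0)=\lim ta=1$, so $X'(\zeta)\to\mu$ as $\zeta\to0$. It follows that $X$ is a $C^1$ diffeomorphism of $[0,\infty)$ onto $[0,\ell)$ with $\Gamma(X(\zeta))=-\zeta$. This gives $\Gamma'<0$ and \eqref{profile}. Finally, $\sin^2(\ell-X)|\Gamma'(X)|$ is the limit of the nonincreasing functions $t\rho_+(t,\zeta/t)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:profile}]
\emph{Existence.} Apply Lemma~\ref{lem:limit} to $g_0=-\sin(m\theta)/m$. Its only active label is $0$, by Theorem~\ref{thm:simple}(i).

\emph{Uniqueness.} Let $\Gamma$ be any profile. Then $U=\Gamma/\Gamma'>0$ on $(0,\ell)$, $U'(0)=1$ and $U(\ell)=0$. As $U$ is Lipschitz and $(\log|\Gamma|)'=1/U$, we have $\Gamma\to-\infty$ at $\ell$. By \eqref{taylor},
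\begin{equation}\label{U}
 U(x)=\tfrac12\sin2x-\int_0^x\sin^2(x-z)|\Gamma'(z)|\dd z .
\end{equation}
Let $X:[0,\infty)\to[0,\ell)$ be the inverse of $-\Gamma$, let $\mu=X'(0)$, and put $V(\xi)=\sqrt\mu\cot X(\xi/\sqrt\mu)$. Then $V$ is positive and decreasing, and $V(\infty)=\sqrt\mu\cot\ell$. From $\zeta X'=U(X)$ and \eqref{U} we get
$$
 (\xi V)'=\int_0^\xi\frac{(\tilde V-V)^2}{\mu+\tilde V^2}\dd\tilde\xi,\qquad V=\frac1\xi+O(\xi)\quad(\xi\to0).
$$
Take two profiles with $\mu_1\leq\mu_2$, and let $Y=V_2-V_1$. The integrand decreases in $\mu$ and in $V$. It is increasing and uniformly Lipschitz in $\tilde V\geq V$. Hence $(\xi Y)'\leq C\int_0^\xi Y_+$ wherever $Y>0$. This gives $Y_+(\xi)\leq C\int_0^\xi Y_+$, so $Y\leq0$ by Gr\"onwall's inequality. Letting $\xi\to\infty$ shows that $\mu_2\leq\mu_1$. Thus $\mu_1=\mu_2$, and exchanging the profiles gives $V_1=V_2$.

\emph{Bounds for $\kappa=\kappa_m$.} Let $\mathrm dP=\sin^2(\ell-x)|\Gamma'(x)|\dd x$ on $(0,\ell)$. By \eqref{U} and $U(\ell)=0$, this measure has mass $\sin\ell\cos\ell$. Differentiating \eqref{U} gives
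$$
 \kappa=-\cos2\ell+2\int\cot(\ell-x)\dd P>-\cos2\ell+2\cos^2\ell=1 .
$$
By \eqref{profile}, $(U'^2+4U^2-4U\Gamma)'=-2U''-8U$. Also $U\Gamma\to0$ at $\ell$, because $\Gamma$ is monotone and integrable. Integrating over $(0,\ell)$ and using \eqref{U}, we find
\begin{equation}\label{kappa}
 (\kappa-1)^2=4-8\int_0^\ell U\dd x=4\cos^2\ell+4\int k(\ell-x)\dd P,\qquad k(y)=\frac{y-\sin y\cos y}{\sin^2y}.
\end{equation}
Since $U$ and $k$ are positive, $1+2\cos\ell<\kappa<3$.

For $m=3$, \eqref{kappa} reads $(\kappa-1)^2=1+\sqrt3\,\bar k$, where $\bar k$ is the mean of the decreasing function $k(\ell-x)$ with respect to $P$. The density of $P$ is nonincreasing by Lemma~\ref{lem:limit}. On the other hand, \eqref{U} gives $U\leq\sin x\cos x$ and $U'\leq\cos2x$, so
$$
 \bigl(\log(\cos^2x\,|\Gamma'|)\bigr)'=\frac{1-U'-2U\tan x}U\geq0 .
$$
We apply Chebyshev's inequality with the reference measures $\mathrm dx$ and $\sin^2(\ell-x)\sec^2x\dd x$. This yields
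$$
 0.377<\frac{1-\ell\cot\ell}\ell\leq\bar k\leq
 \frac{\frac34+\frac12\log2-\frac{\sqrt3}6\pi}{\frac\pi6+\frac{\sqrt3}4-\frac{\sqrt3}2\log2}<0.533 ,
$$
and hence $2.28<\kappa_3<2.39$.
\end{proof}

\subsection{The growth law}

\begin{proof}[Proof of Theorem~\ref{thm:simple}(ii)]
The estimate \eqref{relax} follows from Lemma~\ref{lem:limit} and the uniqueness of the profile. Write $\kappa=\kappa_m$ and $h(t,\alpha)=t^{-\kappa}/J(t,\alpha)$. By \eqref{basic} and \eqref{conv}, uniformly in $\alpha$,
\begin{equation}\label{h}
 \partial_t\log h=-\frac{\kappa+U'(\chi(t,\alpha)-\theta_+)}t+O(t^{-1-c}).
\end{equation}
The function $U'$ is even, and $U''=2\Gamma-4U<0$ on $(0,\ell)$. Hence $U'\geq U'(\ell)=-\kappa$ everywhere. For a suitable $C$, the function $h\exp(Ct^{-c})$ is therefore nonincreasing for large $t$. So $h$ is uniformly bounded and converges pointwise to some $h_\infty\geq0$.

For each fixed $\alpha\neq0$, Lemma~\ref{lem:decay} gives $\chi(t,\alpha)-\theta_+=\ell+O(t^{-c})$ modulo $L$. Since $U'$ is H\"older continuous, the right side of \eqref{h} is then integrable in time. Thus $h_\infty(\alpha)>0$ for all $\alpha\neq0$.

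For $1<p<\infty$, dominated convergence gives
$$
 t^{-\kappa(p-1)}\|g_\theta(t)\|_{L^p}^p=\int_{\T}|g_0'|^ph^{p-1}\dd\alpha\longrightarrow\int_{\T}|g_0'|^ph_\infty^{p-1}\dd\alpha\in(0,\infty).
$$
For a decreasing family of continuous functions on a compact set, the maxima converge to the maximum of the limit. Hence
$$
 t^{-\kappa}\|g_\theta(t)\|_{L^\infty}=\max_{\T}|g_0'|h\longrightarrow\max_{\T}|g_0'|h_\infty\in(0,\infty).
$$
Finally, $\mathcal L(t)=\int_{\T}|g_0'|\log(e+t^\kappa|g_0'|h)\dd\alpha$. Dividing by $\log t$ and using dominated convergence gives \eqref{lawlog}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Exactly one of the two zeros has $g_0'<0$. By Theorem~\ref{thm:simple}(i) it is the only active label, so Theorem~\ref{thm:simple}(ii) gives the assertions for $t\to+\infty$. The solution $-g(-t,\theta)$ satisfies the same hypotheses, which gives the assertions for $t\to-\infty$.
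\end{proof}

\end{document}
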